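\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cc}{\mathfrak c}
\begin{document}
\title[Minimax Testing in SDE Models with Explanatory Processes]{Minimax Testing in SDE Models with Explanatory Processes: the Curse of Dimensionality Stops at Dimension $4\beta+4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe $N$ independent copies of the model $dX_t=g(X_t,Y_t)dt+dW_0(t)$, where $Y$ is an exogenous diffusion of dimension $d-1$ with unknown drift, and all drifts are $\beta$-H\"older. We determine the minimax separation rate for testing $\D g=0$, where $\D$ is a differential operator of order $k<\beta$ whose terms all differentiate in $y$. This covers the significance of an explanatory process, the linearity of its effect, and the additive specification $g(x,y)=a(x)+b(y)$. The rate is $N^{-2(\beta-k)/(4\beta+d_*)}$, where $d_*=\min\{d,4\beta+4\}$ when every coordinate is observed, and $d_*=4\beta+4$ as soon as one is hidden. Thus, in contrast with regression, the rate stops deteriorating at a finite dimension. The norm of $\D g$ is estimated at the limiting rate, with a constant polynomial in $d$. The derivative of an additive component $b$ is estimated at the one-dimensional minimax rate even when confounding processes are omitted.
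\end{abstract}
\noindent
{\bf MSC2020 subject classifications:} 60H10; 62G10; 62M02.\\
{\bf Keywords:} Diffusion processes; Explanatory process; Minimax testing; Curse of dimensionality; Hidden confounding.

\section{Introduction}
Let $W=(W_0,\dots,W_p)$ be a Brownian motion of dimension $d=p+1\geqslant2$, indexed by $[0,T]$, and let $(\F_t)$ be its filtration. We study the process $Z=(X,Y)$, with $Y=(Y_1,\dots,Y_p)$, given by
\begin{equation}\label{model}
X_t=\int_0^tg(X_s,Y_s)ds+W_0(t),\qquad
Y_{j,t}=\int_0^tv_j(Y_s)ds+W_j(t)\quad(1\leqslant j\leqslant p).
\end{equation}
The drift $\mu=(g,v_1,\dots,v_p)$ is unknown and satisfies the following condition.

\begin{assumption}\label{A1}
For some $\beta>1$ and $L>0$, the functions $g,v_1,\dots,v_p$ belong to the H\"older class $\mathcal H(\beta,L)$. The set of such drifts is denoted by $\Theta$.
\end{assumption}

The data are $N$ independent copies of $(Z_l)_{l\in O}$, where $O\subset\{0,\dots,p\}$ contains $0$, the index of $X$. Coordinates outside $O$ are hidden. They may act both on $X$ and on the observed explanatory processes, which are then no longer Markovian. Diffusion coefficients such as $\sigma(X_t)$ are handled in Remark \ref{lamperti}.

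Comte and Marie \cite{CM25} introduced the model with one explanatory process and $g(x,y)=a(x)+b(y)$, and they estimate $(a,b)$ at a one-dimensional rate thanks to additivity. Three questions arise before such an estimate can be interpreted. Does a given explanatory process act on $X$ at all? Is the additive form correct? What can be learned about $b$ if other explanatory processes have been left out? The first two questions ask whether $\D g=0$, with $\D=\partial_{y_j}$ or $\D=\partial_x\partial_{y_j}$, for an otherwise arbitrary function $g$ of $d$ variables. Regression theory predicts that, for an operator of order $k$, alternatives can be detected only at distance $N^{-2(\beta-k)/(4\beta+d)}$, so that the exponent vanishes as $d$ grows.

This prediction is wrong in high dimension. Our main result (Theorem \ref{main}) is that the minimax separation rate is exactly
\begin{equation}\label{rate}
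\varrho_N:=N^{-\frac{2(\beta-k)}{4\beta+d_*}},\qquad
d_*:=\begin{cases}\min\{d,4\beta+4\}&\text{if no coordinate is hidden,}\\4\beta+4&\text{otherwise.}\end{cases}
\end{equation}
It holds for every dimension and every $\beta>k$, with no logarithmic factor. The exponent never falls below $(\beta-k)/(4\beta+2)$. One hidden process brings it down to this value, and further ones do no more harm. As for the third question, omitted processes do not affect the minimax rate for $b'$ (Proposition \ref{component}).

The reason is the following. To estimate the square of a function, one needs two noisy measurements at nearly the same point. In regression they come from two individuals, and such pairs are rare in high dimension. A diffusion path supplies them by itself, because its past and its future are independent given $Z_t$. The difficulty is to extract from each side a measurement of $\D g(Z_t)$ whose bias has the optimal order, without knowing anything about the rest of the drift. We do so in Proposition \ref{replicates}, through an exact identity for commutators of the operators $\partial_l+\mu_l$.

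For drift estimation, diffusions behave like regression models. See Comte and Genon-Catalot \cite{CGC20}, Denis et al. \cite{DDM21} and Huang \cite{H26} for copies, and Strauch \cite{S15} and Nickl and Ray \cite{NR20} for long paths. Dalalyan and Rei{\ss} \cite{DR07} prove local equivalence with white noise when the smoothness is large compared with $d$. Minimax testing in white noise is treated in Ingster and Suslina \cite{IS03}. Comminges and Dalalyan \cite{CD13} test partial derivatives in regression, and show in \cite{CD12} that nonparametric variable selection needs a sample size exponential in the number of relevant variables. For stochastic processes, Brutsche and Rohde \cite{BR22} construct sharp tests for scalar diffusions, Bento et al. \cite{BIM10} select variables in linear drifts, and Christgau et al. \cite{CPH23} test local independence when the nuisance functions can be estimated fast enough. We know of no published minimax rate for the hypotheses considered here.

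Two ideas are borrowed. First, the bridges of a diffusion determine the curl of its drift, a fact from the theory of reciprocal processes (Clark \cite{C91}, Krener \cite{K97}; see Conforti \cite{C16}). Writing the curl as a commutator of velocities is classical in physics (see Dyson \cite{D90}). Second, dynamical data are known to ease the learning of discrete structures (Bshouty et al. \cite{BMOS05}, Cornacchia et al. \cite{CMM26}). The closest work is Gaitonde et al. \cite{GMM24}, who recover the graph of a Markov random field from Glauber dynamics, possibly with unobserved sites, by multiplying repeated local samples. Our contributions are the two-sided measurements of arbitrary order and optimal bias, the exact rate (\ref{rate}) with its lower bounds, and Proposition \ref{component}.

Section \ref{S2} constructs the two measurements. Section \ref{S3} contains the statistical results, ending with a data-driven choice of the bandwidth. Appendices \ref{SA} and \ref{SB} contain the corresponding proofs.

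\medskip\noindent
\textbf{Notations and basic definitions:}
\begin{itemize}
\item Points of $\R^d$ are written $z=(z_0,\dots,z_p)=(x,y)$, and $|\cdot|$ is the Euclidean norm. For $\nu\in\mathbb N^d$, $\partial^\nu=\partial_0^{\nu_0}\cdots\partial_p^{\nu_p}$ and $|\nu|=\nu_0+\dots+\nu_p$.
\item Set $n:=\lceil\beta\rceil$. A function belongs to $\mathcal H(\beta,L)$ if its partial derivatives of orders $0,\dots,n-1$ are bounded by $L$, and those of order $n-1$ are $(\beta-n+1)$-H\"older with constant $L$.
\item We fix a compact box $A\subset\R^d$ with nonempty interior, and $\|\cdot\|_A$ is the norm of $\mathbb L^2(A)$. We also fix $0<t_0<t_1<T$, and $\pi$ is the uniform distribution on $[t_0,t_1]$.
\item Constants may change from line to line. Those denoted by $q$ depend only on $\beta$. Those denoted by $\cc$ depend only on $\beta,L,T,t_0,t_1$ and on $k$, $K$, $\|\D\|$ defined below; in particular, they do not depend on $d$. Those denoted by $C$ may also depend on $d$, $A$ and $\D$. None depends on $N$, on the bandwidth $h$ or on $\mu\in\Theta$.
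\end{itemize}

\section{Probabilistic preliminaries}\label{S2}
\subsection{The distribution of $Z_t$ and the operator $\D$}
Under Assumption \ref{A1}, Equation (\ref{model}) has a unique strong solution, which is a Markov process. Since the drift is bounded, the transition density satisfies the bounds of Aronson \cite{A68}: for $t\in(0,T]$,
\begin{equation}\label{aronson}
C^{-1}t^{-d/2}e^{-C|z-z'|^2/t}\leqslant p_t(z,z')\leqslant Ct^{-d/2}e^{-|z-z'|^2/(Ct)}.
\end{equation}
Hence the density $f:=\int p_t(0,\cdot)\pi(dt)$ satisfies $C^{-1}\leqslant f\leqslant C$ on $A$.

\begin{assumption}\label{A2}
$\D=\sum_{|\nu|\leqslant k}c_\nu\partial^\nu$ is a known operator of order $k$, with $1\leqslant k<\beta$, such that:
\begin{enumerate}
\item If $c_\nu\not\equiv0$, then $\nu_1+\dots+\nu_p\geqslant1$, and $\nu_l=0$ for $l\notin O$.
\item Each $c_\nu$ is a smooth function of $(z_l)_{l\in O}$, bounded together with its derivatives.
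\item For some $\nu$ with $|\nu|=k$, $c_\nu$ does not vanish identically on $A$.
\end{enumerate}
We set $\|\D\|:=\sum_\nu\|c_\nu\|_\infty$ and $\theta:=\D g$.
\end{assumption}
\noindent
Assumptions \ref{A1} and \ref{A2} are in force throughout the paper.

\begin{example}
The hypothesis $\partial_jg=0$ ($j\geqslant1$) says that $Y_j$ has no direct effect on $X$, and $\partial_j^2g=0$ says that its effect is affine. The hypotheses $\partial_0\partial_jg=0$ ($1\leqslant j\leqslant p$) together say that $g(x,y)=a(x)+b(y)$. Finitely many hypotheses can be combined by a union bound.
\end{example}

\begin{remark}\label{lamperti}
Suppose that $dZ_{l,t}=\mu_l(Z_t)dt+\sigma_l(Z_{l,t})dW_l(t)$, where each $\sigma_l$ is known, smooth, bounded together with its derivatives, and bounded below by a positive constant. The change of variables $\widetilde z_l=\int_0^{z_l}du/\sigma_l(u)$ gives a system (\ref{model}) with drifts $\widetilde\mu_l=\mu_l/\sigma_l-\sigma_l'/2$. Every term of $\D$ annihilates functions of $x$ alone, so $\D g=\widetilde\D\widetilde g$ for an operator $\widetilde\D$ of order $k$ satisfying Assumption \ref{A2}. Our upper bounds therefore apply to this model, with constants depending on the $\sigma_l$'s. So do the lower bounds if $L$ is large enough.
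\end{remark}

\subsection{Two measurements of $\theta(Z_t)$}
Fix an integer $K\geqslant n(n-1)+1$ and set $H:=(k+1)K$. For $a\in\{0,\dots,k\}$, $\tau\in\{0,H\}$ and $\phi:[0,H]\to\R$, let $\nabla_{a,\tau}\phi$ be the derivative at $\tau$ of the polynomial of degree at most $K$ which interpolates $\phi$ at $aK,aK+1,\dots,(a+1)K$. This is a fixed linear combination of $K+1$ values of $\phi$.

For each $\nu$ appearing in $\D$, write $\partial^\nu=\partial_{l_1}\cdots\partial_{l_{|\nu|}}$ with $l_1\geqslant1$. In noncommuting symbols $\mathsf V_0,\dots,\mathsf V_p$, expand the nested commutator into $2^{|\nu|}$ words with signs $e_{\mathbf j}$:
\begin{equation}\label{words}
[\mathsf V_{l_{|\nu|}},\dots,[\mathsf V_{l_2},[\mathsf V_{l_1},\mathsf V_0]]\dots]
=\sum_{\mathbf j}e_{\mathbf j}\mathsf V_{j_0}\cdots\mathsf V_{j_{|\nu|}}.
\end{equation}
For a path $\omega=(\omega_0,\dots,\omega_p):[0,H]\to\R^d$, set
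\[
S_{\nu,\tau}(\omega):=\sum_{\mathbf j}e_{\mathbf j}\prod_{a=0}^{|\nu|}\nabla_{a,\tau}\omega_{j_a}.
\]
For instance, if $\partial^\nu=\partial_j$, then $S_{\nu,\tau}(\omega)=\nabla_{0,\tau}\omega_j\,\nabla_{1,\tau}\omega_0-\nabla_{0,\tau}\omega_0\,\nabla_{1,\tau}\omega_j$.

Let $h_0:=\min\{1,(t_0/H)^{1/2},((T-t_1)/H)^{1/2}\}$. For $h\in(0,h_0]$ and $t\in[t_0,t_1]$, write $t^\pm:=t\pm Hh^2$ and $\omega^t(u):=(Z_{t+h^2u}-Z_t)/h$. The forward and backward measurements are
\[
\theta_t^+:=\sum_\nu\frac{c_\nu(Z_t)}{h^{|\nu|+1}}S_{\nu,0}(\omega^t)
\quad\text{and}\quad
\theta_t^-:=\sum_\nu\frac{c_\nu(Z_t)}{h^{|\nu|+1}}S_{\nu,H}(\omega^{t^-}).
\]
They involve only observed coordinates, at $H+1$ times of $[t,t^+]$ and $[t^-,t]$ respectively.

\begin{proposition}\label{replicates}
There exist $\cc$ and $q$ such that, with $\delta_h:=\cc d^qh^{\beta-k}$:
\begin{enumerate}
\item $\E(\theta_t^+|\F_t)=\theta_h(Z_t)$ for a function $\theta_h$ satisfying $\|\theta_h-\theta\|_\infty\leqslant\delta_h$.
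\item $\E\big[\big(\E(\theta_t^-|\F_{t^-},Z_t)-\theta(Z_t)\big)^2\,\big|\,\F_{t^-}\big]\leqslant\delta_h^2$.
\item $\E((\theta_t^+)^2|\F_t)$ and $\E((\theta_t^-)^2|\F_{t^-})$ are at most $\cc h^{-2k-2}$, and this last constant does not depend on $\beta$.
\end{enumerate}
\end{proposition}
\noindent
Each measurement is very noisy, but the noise decorrelates quickly along a path.

\begin{lemma}\label{decor}
Let $(\xi_t)$ be a measurable, square integrable process such that $\xi_t$ is $\F_{t^+}$-measurable and $\E(\xi_t|\F_{t^-})=0$. Then
\[
\E\Big[\Big(\int\xi_t\,\pi(dt)\Big)^2\Big]\leqslant\frac{4Hh^2}{t_1-t_0}\int\E(\xi_t^2)\pi(dt).
\]
\end{lemma}

\section{Minimax inference on $\D g$}\label{S3}
\subsection{An estimator of the size of $\D g$ and its risk}
Let $\rho:=(\int\theta^2f)^{1/2}$, which vanishes if and only if $\D g=0$. With $\theta^{\pm,i}$ computed from the $i$-th copy, define
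\[
Q_h^i:=\int\theta_t^{-,i}\theta_t^{+,i}\,\pi(dt)
\quad\text{and}\quad
\widehat\rho_h:=\Big(\frac1N\sum_{i=1}^NQ_h^i\Big)_+^{1/2}.
\]

\begin{proposition}\label{risk}
For every $h\in(0,h_0]$,
\[
\E((\widehat\rho_h-\rho)^4)^{1/4}\leqslant\cc\big(d^qh^{\beta-k}+(Nh^{4k+2})^{-1/4}\big).
\]
In particular, for $h=h_0N^{-1/(4\beta+2)}$, this risk is at most $\cc d^qN^{-(\beta-k)/(4\beta+2)}$.
\end{proposition}
\noindent
Thus a prescribed accuracy is reached with a number of copies that is polynomial in $d$. No smoothing in space and no estimation of $\mu$ are involved.

\subsection{The minimax separation rate}
For $\varrho>0$, consider the minimax testing risk
\[
\mathcal R_N(\varrho):=\inf_\Phi\Big\{\sup_{\mu\in\Theta:\,\D g=0}\mathbb P_\mu(\Phi=1)+\sup_{\mu\in\Theta:\,\|\D g\|_A\geqslant\varrho}\mathbb P_\mu(\Phi=0)\Big\},
\]
where the infimum is over all tests based on the $N$ copies of $(Z_l)_{l\in O}$.

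\begin{theorem}\label{main}
Let $\varrho_N$ be given by (\ref{rate}). For every $\alpha\in(0,1)$, there exist $\underline C,\overline C>0$ such that, for $N$ large enough,
\[
\mathcal R_N(\overline C\varrho_N)\leqslant\alpha
\quad\text{and}\quad
\mathcal R_N(\underline C\varrho_N)\geqslant1-\alpha.
\]
\end{theorem}
\noindent
Since $\rho\geqslant C^{-1}\|\D g\|_A$, an estimator of $\rho$ yields a test. So the rate in Proposition \ref{risk} is minimax whenever $d_*=4\beta+4$.

The elbow can be read from the lower bound. For a random perturbation of the drift of amplitude $r^\beta$ and spatial scale $r$, with $d\geqslant3$, the Kullback--Leibler divergence is bounded by a multiple of
\[
r^{4\beta}(N^2r^d+Nr^2).
\]
The first term comes from pairs of distinct paths visiting the same cell of side $r$, as in regression. The second comes from a single path, which spends a time of order $r^2$ in each cell it visits. At the critical scale, the second term dominates exactly when $d>4\beta+4$.

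\begin{example}
For $\beta=2$ and full observation, the significance of $Y_j$ is tested at rate $N^{-2/(8+d)}$ if $d\leqslant12$, and at rate $N^{-1/10}$ for all larger $d$. For $\beta=4$, additivity is tested at rate $N^{-4/(16+d)}$ if $d\leqslant20$, and at rate $N^{-1/9}$ for all larger $d$.
\end{example}

\begin{remark}
Exogeneity is used only in Equality (\ref{comm}) below. For a general drift $\mu$ with components in $\mathcal H(\beta,L)$, the measurements built for $\D=\partial_j$ estimate $\partial_j\mu_0-\partial_0\mu_j$, and the proofs are unchanged. Taking all pairs of coordinates, (\ref{rate}) with $k=1$ is also the minimax rate for testing that the drift of a fully observed diffusion is a gradient, when the separation is measured by the norm of the curl.
\end{remark}

\begin{remark}
Observations at time step $h^2$ suffice for the upper bounds. One replaces $\pi$ by the uniform distribution on the multiples of $h^2$ in $[t_0,t_1]$, also in the definition of $f$. This changes only the constant in Lemma \ref{decor}.
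\end{remark}

\subsection{An additive component with omitted explanatory processes}
Assume that
\begin{equation}\label{additive}
g(x,y)=b(y_1)+g_0(x,y_2,\dots,y_p),
\end{equation}
and that only $X$ and $Y_1$ are observed. Least squares based on $dX_t$ then targets the best additive approximation of $g$ in the variables $(x,y_1)$, which in general does not recover $b$. We use instead the response $\theta_t^+$ associated with $\D=\partial_1$.

Let $A_2$ be a compact interval. Let $\mathcal S_m$ be the space of functions which vanish outside $A_2$ and are polynomials of degree at most $n-2$ on each of its $m$ equal subintervals. Let $\widehat\theta_m$ be the minimizer over $\mathcal S_m$ of
\[
\gamma_N(\varphi):=\frac1N\sum_{i=1}^N\int\big(\varphi(Y_{1,t}^i)^2-2\varphi(Y_{1,t}^i)\theta_t^{+,i}\big)\pi(dt),
\]
with $\widehat\theta_m:=0$ if there is no unique minimizer.

\begin{proposition}\label{component}
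Take $m=\lceil N^{1/(2\beta+1)}\rceil$ and $h=h_0/m$. For every $\alpha\in(0,1)$, there exists $C_\alpha$ such that, for $N$ large enough and all $\mu\in\Theta$ satisfying (\ref{additive}),
\[
\mathbb P\big(\|\widehat\theta_m-b'\|_{\mathbb L^2(A_2)}>C_\alpha N^{-\frac{\beta-1}{2\beta+1}}\big)\leqslant\alpha.
\]
\end{proposition}
\noindent
This is the one-dimensional minimax rate for a first derivative (Stone \cite{S82}). It cannot be improved even when $g_0=0$ and $v=0$ are known. Indeed, the Kullback--Leibler divergence between $b$ and $\widetilde b$ is then at most $CN\|b-\widetilde b\|_{\mathbb L^2(\R)}^2$, so the usual hypercube argument (\cite{T09}, Section 2.6) applies. Integrating $\widehat\theta_m$ estimates $b$ up to a constant at the same rate; we do not claim that this is optimal for $b$ itself.

\subsection{Bandwidth selection}
We combine the median-of-means (see \cite{LM19}) with the rule of Goldenshluger and Lepski \cite{GL11}. Let $\alpha\in(0,1)$,
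\[
\mathcal B_N:=\{2^{-j}h_0:0\leqslant j\leqslant\log_2N\}
\quad\text{and}\quad
B:=\lceil8\log(|\mathcal B_N|/\alpha)\rceil,
\]
and assume that $N\geqslant\max\{B,3\}$. Form $B$ disjoint groups of $\lfloor N/B\rfloor$ copies. Let $\widetilde Q_h$ be a median of the group averages of the $Q_h^i$'s, and $\widetilde\rho_h:=(\widetilde Q_h)_+^{1/2}$. Let $\widehat h$ minimize over $\mathcal B_N$
\[
{\rm crit}(h):=\max_{h'\in\mathcal B_N,\,h'\leqslant h}\big(|\widetilde\rho_h-\widetilde\rho_{h'}|-2{\rm pen}(h')\big)_++2{\rm pen}(h),
\]
where ${\rm pen}(h):=\kappa(B/(Nh^{4k+2}))^{1/4}$.

\begin{proposition}\label{adaptive}
There exists $\kappa_0$, depending only on $K,k,L,\|\D\|,t_0,t_1$, with the following property. For $\kappa\geqslant\kappa_0$ and every $\beta>k$ such that $\lceil\beta\rceil(\lceil\beta\rceil-1)<K$, with probability at least $1-\alpha$,
\[
|\widetilde\rho_{\widehat h}-\rho|\leqslant\cc(d^q+\kappa)(B/N)^{\frac{\beta-k}{4\beta+2}}.
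\]
\end{proposition}
\noindent
This estimator uses neither $\beta$ nor $d$, and $B$ is of order $\log\log N$.

\appendix
\section{Proofs of probabilistic results (Section \ref{S2})}\label{SA}
\subsection{Proof of Proposition \ref{replicates}}
Let $\mathbb Q$ be the Wiener measure on $C([0,H];\R^d)$, with canonical process $\omega$ and filtration $(\mathcal G_u)$. For a vector field $\mathbf m=(m_0,\dots,m_p)$ of polynomial growth, set $\Lambda^{(-1)}:=0$, $\Lambda^{(0)}:=1$ and
\[
\Lambda_u^{(i)}(\mathbf m):=\int_0^u\Lambda_s^{(i-1)}(\mathbf m)\,\mathbf m(\omega(s))\cdot d\omega(s)\quad(i\geqslant1).
\]
These are the terms of the expansion of the Girsanov density. For polynomial drifts, the measurements are exactly unbiased term by term.

\begin{lemma}\label{exact}
Let $\mathbf m$ be a polynomial vector field of degree at most $n-1$ such that $\partial_0m_l=0$ for $l\geqslant1$. For $\nu$ appearing in $\D$, $\tau\in\{0,H\}$ and $0\leqslant i\leqslant n$,
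\[
\E_{\mathbb Q}\big(S_{\nu,\tau}(\omega)\Lambda_H^{(i)}(\mathbf m)\,\big|\,\omega(H)\big)
=\E_{\mathbb Q}\big(\partial^\nu m_0(\omega(\tau))\Lambda_H^{(i-1)}(\mathbf m)\,\big|\,\omega(H)\big).
\]
\end{lemma}
\noindent
The lemma is proved in Section \ref{proofexact}. We deduce the proposition in three steps.

\medskip\noindent
{\bf Step 1 (rescaling).} By the Markov property, we may condition on the value $z$ of $Z$ at the left end of the time window. The rescaled path $\omega$ is then a diffusion on $[0,H]$, started at $0$, with unit diffusion coefficient and drift
\[
\mathbf m(w):=h\mu(z+hw).
\]
Each coordinate of $\omega$ is a Brownian motion plus a term bounded by $LH$. So the moments of $S_{\nu,\tau}(\omega)$ are bounded in terms of $K,k,L$, which proves (3).

Set $U:=S_{\nu,\tau}(\omega)-\partial^\nu m_0(\omega(\tau))$. We shall prove that
\begin{equation}\label{goal}
\E\big[\E(U|\omega(H))^2\big]^{1/2}\leqslant\cc d^qh^{\beta+1}.
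\end{equation}
Since $\partial^\nu m_0(w)=h^{|\nu|+1}\partial^\nu g(z+hw)$, (\ref{goal}) with $\tau=0$ gives (1). With $\tau=H$ it gives (2), because $c_\nu(Z_t)$ is then a function of $z$ and $\omega(H)$.

If $dh^2>1$, then (\ref{goal}) follows from $\E(U^2)^{1/2}\leqslant\cc\leqslant\cc(dh^2)^{(\beta+1)/2}$. So assume that $dh^2\leqslant1$, whence $|\mathbf m|\leqslant Lh\sqrt d\leqslant L$. The law of $\omega$ has density $\Lambda_H$ with respect to $\mathbb Q$, where $\Lambda$ is the stochastic exponential of $\int\mathbf m(\omega)\cdot d\omega$. Every moment of $\Lambda_u$ under $\mathbb Q$, of positive or negative order, is bounded independently of $d$ and $h$.

\medskip\noindent
{\bf Step 2 (expansion of the density).} Write $R=O(h^a)$ if, for every $s\geqslant1$, $\|R\|_{\mathbb L^s(\mathbb Q)}\leqslant\cc_sd^qh^a$, uniformly over the time arguments. By H\"older's inequality, such bounds can be multiplied.

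Let $\overline{\mathbf m}$ be the Taylor polynomial of $\mathbf m$ at $0$ of degree $n-1$. It satisfies the hypothesis of Lemma \ref{exact}. For every multi-index $\nu'$ with $|\nu'|\leqslant n-1$, Taylor's formula gives
\[
|\partial^{\nu'}m_l(w)-\partial^{\nu'}\overline m_l(w)|\leqslant Ld^{n/2}h^{\beta+1}|w|^{\beta-|\nu'|}.
\]
Since $|\omega(u)|=O(1)$, it follows that
\begin{equation}\label{taylor}
|\partial^{\nu'}(\mathbf m-\overline{\mathbf m})(\omega(u))|=O(h^{\beta+1})
\quad\text{and}\quad
|\partial^{\nu'}\overline{\mathbf m}(\omega(u))|=O(h).
\end{equation}
Write $\Lambda^{(i)}=\Lambda^{(i)}(\mathbf m)$ and $\overline\Lambda^{(i)}=\Lambda^{(i)}(\overline{\mathbf m})$. The remainders $R^{(i)}:=\Lambda-\sum_{j<i}\Lambda^{(j)}$ satisfy $R^{(0)}=\Lambda$ and $dR^{(i+1)}=R^{(i)}\mathbf m(\omega)\cdot d\omega$. Also,
\[
d(\Lambda^{(i)}-\overline\Lambda^{(i)})
=(\Lambda^{(i-1)}-\overline\Lambda^{(i-1)})\mathbf m(\omega)\cdot d\omega
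+\overline\Lambda^{(i-1)}(\mathbf m-\overline{\mathbf m})(\omega)\cdot d\omega.
\]
By induction on $i\leqslant n+1$ and the Burkholder--Davis--Gundy inequality,
\[
R^{(i)}=O(h^i),\qquad\overline\Lambda^{(i)}=O(h^i),\qquad\Lambda^{(i)}-\overline\Lambda^{(i)}=O(h^{\beta+1}).
\]
As $n\geqslant\beta$, we obtain
\begin{equation}\label{expansion}
\Lambda_H=\sum_{i=0}^n\overline\Lambda_H^{(i)}+O(h^{\beta+1})
=\sum_{i=0}^{n-1}\overline\Lambda_H^{(i)}+O(h^\beta).
\end{equation}

\noindent
{\bf Step 3 (conclusion).} By (\ref{taylor}), (\ref{expansion}) and $S_{\nu,\tau}(\omega)=O(1)$,
\[
U\Lambda_H=\sum_{i=0}^n\Big(S_{\nu,\tau}(\omega)\overline\Lambda_H^{(i)}-\partial^\nu\overline m_0(\omega(\tau))\overline\Lambda_H^{(i-1)}\Big)+O(h^{\beta+1}).
\]
By Lemma \ref{exact}, the sum has zero conditional expectation given $\omega(H)$. Hence $G:=\E_{\mathbb Q}(U\Lambda_H|\omega(H))=O(h^{\beta+1})$. By the Bayes formula and the Cauchy--Schwarz and Jensen inequalities,
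\[
\E\big[\E(U|\omega(H))^2\big]
=\E_{\mathbb Q}\Big(\frac{G^2}{\E_{\mathbb Q}(\Lambda_H|\omega(H))}\Big)
\leqslant\|G\|_{\mathbb L^4(\mathbb Q)}^2\|\Lambda_H^{-1}\|_{\mathbb L^2(\mathbb Q)}.
\]
This proves (\ref{goal}).\qed

\subsubsection{Proof of Lemma \ref{exact}}\label{proofexact}
Let $\lambda$ be a formal variable with $\lambda^{n+1}=0$. Let $\mathcal P$ be the space of polynomials in $w\in\R^d$ with coefficients in $\R[\lambda]/(\lambda^{n+1})$, and consider on $\mathcal P$ the operator
\[
\mathcal L:=\tfrac12\Delta+\lambda\,\mathbf m\cdot\nabla.
\]
The Laplacian lowers the degree, and the second term can act at most $n$ times. So, for each $F\in\mathcal P$, $\mathcal L^jF=0$ for $j$ large. Thus $P_uF:=\sum_ju^j\mathcal L^jF/j!$ is a finite sum for every real $u$, and $P_uP_{u'}=P_{u+u'}$.

\medskip\noindent
{\bf Step 1 (polynomial dependence on time).} Let $w_l$ also denote multiplication by $w_l$, and set $\mathsf X_l(u):=P_uw_lP_{-u}$. With ${\rm ad}(\mathsf B):=[\mathcal L,\mathsf B]$, we have $\mathsf X_l(u)=\sum_ju^j{\rm ad}^j(w_l)/j!$.

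Define the degree of a differential operator as the largest degree of its polynomial coefficients. By Leibniz's rule, commuting with $\Delta$ lowers the degree by at least $1$, and commuting with $\mathbf m\cdot\nabla$ raises it by at most $n-2$. The coefficient of $\lambda^i$ in ${\rm ad}^j(w_l)$ therefore has degree at most $1+i(n-2)-(j-i)$. As $i\leqslant n$, it vanishes when $j>1+n(n-1)$. So $\mathsf X_l$ is a polynomial in $u$ of degree at most $K$, and interpolation is exact:
\begin{equation}\label{velocity}
\nabla_{a,\tau}\mathsf X_l=\mathsf X_l'(\tau)=P_\tau\mathsf V_lP_{-\tau},
\quad\text{where}\quad
\mathsf V_l:=[\mathcal L,w_l]=\partial_l+\lambda m_l.
\end{equation}
For $l\geqslant1$,
\begin{equation}\label{comm}
[\mathsf V_l,\mathsf V_0]=\lambda(\partial_lm_0-\partial_0m_l)=\lambda\,\partial_lm_0.
\end{equation}
Moreover, $[\mathsf V_l,\phi]=\partial_l\phi$ for every $l$ and every multiplication operator $\phi$. So the commutator (\ref{words}) is multiplication by $\lambda\,\partial^\nu m_0$.

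\medskip\noindent
{\bf Step 2 (moments).} The process $\mathbf\Lambda:=\sum_{i=0}^n\lambda^i\Lambda^{(i)}(\mathbf m)$ satisfies $d\mathbf\Lambda=\lambda\mathbf\Lambda\,\mathbf m(\omega)\cdot d\omega$, and its coefficients have moments of all orders. By It\^o's formula, $u\mapsto\mathbf\Lambda_u(P_{u'-u}F)(\omega(u))$ is a martingale for $F\in\mathcal P$. Hence
\[
\E_{\mathbb Q}(\mathbf\Lambda_{u'}F(\omega(u'))|\mathcal G_u)=\mathbf\Lambda_u(P_{u'-u}F)(\omega(u))\quad(u\leqslant u').
\]
Iterating, for $0\leqslant u_0\leqslant\dots\leqslant u_{|\nu|}\leqslant H$,
\[
\E_{\mathbb Q}\Big(\mathbf\Lambda_HF(\omega(H))\prod_{a=0}^{|\nu|}\omega_{j_a}(u_a)\Big)
=\big(\mathsf X_{j_0}(u_0)\cdots\mathsf X_{j_{|\nu|}}(u_{|\nu|})P_HF\big)(0).
\]
The nodes of $\nabla_{0,\tau},\nabla_{1,\tau},\dots$ lie in consecutive intervals, so this ordering is respected when we apply $\nabla_{a,\tau}$ in the variable $u_a$. Summing over the words and using (\ref{velocity}),
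\begin{align*}
\E_{\mathbb Q}\big(\mathbf\Lambda_HF(\omega(H))S_{\nu,\tau}(\omega)\big)
&=\lambda\,P_\tau\big(\partial^\nu m_0\cdot P_{H-\tau}F\big)(0)\\
&=\lambda\,\E_{\mathbb Q}\big(\mathbf\Lambda_HF(\omega(H))\,\partial^\nu m_0(\omega(\tau))\big).
\end{align*}
Take $F$ with real coefficients and identify the coefficients of $\lambda^i$. The lemma follows, since polynomials are dense in $\mathbb L^2$ of the Gaussian law of $\omega(H)$.\qed

\subsection{Proof of Lemma \ref{decor}}
If $|t-s|\geqslant2Hh^2$, then $\E(\xi_s\xi_t)=0$. Otherwise, use $2\E(\xi_s\xi_t)\leqslant\E(\xi_s^2)+\E(\xi_t^2)$ and integrate.\qed

\section{Proofs of statistical results (Section \ref{S3})}\label{SB}
\subsection{Proof of Proposition \ref{risk}}
We drop the copy index. Since $\theta_t^-$ is $\F_t$-measurable, Proposition \ref{replicates}.(1) gives
\[
\E(\theta_t^-\theta_t^+|\F_{t^-})
=\E(\theta_t^-\theta_h(Z_t)|\F_{t^-})
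=\E\big[\E(\theta_t^-|\F_{t^-},Z_t)\,\theta_h(Z_t)\,\big|\,\F_{t^-}\big].
\]
Each of the last two factors is within $\delta_h$ of $\theta(Z_t)$ in conditional $\mathbb L^2$-norm. Therefore
\[
|\E(\theta_t^-\theta_t^+|\F_{t^-})|\leqslant(L\|\D\|+\delta_h)^2
\quad\text{and}\quad
|\E(Q_h)-\rho^2|\leqslant2\delta_h\rho+\delta_h^2.
\]
The second inequality gives $\E(Q_h)\leqslant(\rho+\delta_h)^2$, and $\E(Q_h)\geqslant(\rho-3\delta_h)^2$ if $\rho\geqslant3\delta_h$. So
\begin{equation}\label{bias}
|\E(Q_h)_+^{1/2}-\rho|\leqslant3\delta_h.
\end{equation}
Next, $\E((\theta_t^-\theta_t^+)^2)\leqslant\cc h^{-4k-4}$ by Proposition \ref{replicates}.(3). Applying Lemma \ref{decor} to $\xi_t=\theta_t^-\theta_t^+-\E(\theta_t^-\theta_t^+|\F_{t^-})$, we get
\begin{equation}\label{variance}
{\rm var}(Q_h)^{1/4}\leqslant2\delta_h+\cc_0h^{-(4k+2)/4},
\end{equation}
where $\cc_0$ depends only on $K,k,L,\|\D\|,t_0,t_1$. Since $|x_+^{1/2}-y_+^{1/2}|\leqslant|x-y|^{1/2}$, the risk is at most $3\delta_h+({\rm var}(Q_h)/N)^{1/4}$.\qed

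\subsection{Proof of Theorem \ref{main}}
There are two upper bounds and two lower bounds.

\subsubsection{Upper bound when $d_*=4\beta+4$}
Here $\varrho_N=N^{-(\beta-k)/(4\beta+2)}$. By Proposition \ref{risk} and Markov's inequality, there is $C_1$ such that $|\widehat\rho_h-\rho|\leqslant C_1\varrho_N$ with probability at least $1-\alpha/2$. Reject when $\widehat\rho_h>C_1\varrho_N$. Under the null hypothesis $\rho=0$. Under the alternative, $\rho\geqslant C^{-1}\overline C\varrho_N>2C_1\varrho_N$ for $\overline C$ large enough.

\subsubsection{Upper bound when all coordinates are observed and $d<4\beta+4$}
Let $J$ be an integer, fixed in Step 2, and set $M:=J\lceil N^{2/(4\beta+d)}\rceil$ and $h:=h_0/M$. Then $h^{\beta-k}\asymp\varrho_N$ and $N\asymp h^{-2\beta-d/2}$. Divide $A$ into $M^d$ congruent boxes $I$. Let $\varphi_I:=|I|^{-1/2}\mathbf 1_I$, and let $\Pi$ be the orthogonal projection of $\mathbb L^2(A)$ on their span. Define
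\[
\mathbf U^i:=\Big(\int\theta_t^{+,i}\varphi_I(Z_t^i)\pi(dt)\Big)_I.
\]
Let $\widehat S$ be the inner product of the averages of the $\mathbf U^i$'s over two disjoint groups of $N':=\lfloor N/2\rfloor$ copies. Let $\mathbf u$ and $\Sigma$ be the mean and the covariance matrix of $\mathbf U^1$. Then $\E(\widehat S)=|\mathbf u|^2=\|\Pi(\theta_hf)\|_A^2$.

\medskip\noindent
{\bf Step 1 (variance).} Let $\varphi=\sum_Ix_I\varphi_I$ with $|x|=1$. Then
\[
x\cdot\mathbf U^1=\int(\theta_h\varphi)(Z_t)\pi(dt)+\int(\theta_t^+-\theta_h(Z_t))\varphi(Z_t)\pi(dt).
\]
The first term has second moment at most $C$. By Lemma \ref{decor} and Proposition \ref{replicates}.(3), the second has second moment at most $Ch^{-2k}$. So $\|\Sigma\|_{\rm op}\leqslant Ch^{-2k}$, and
\begin{equation}\label{varS}
{\rm var}(\widehat S)=\frac{2\mathbf u^*\Sigma\mathbf u}{N'}+\frac{{\rm Tr}(\Sigma^2)}{N'^2}
\leqslant C\Big(\frac{|\mathbf u|^2}{Nh^{2k}}+\frac1{N^2h^{d+4k}}\Big)
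\leqslant C(|\mathbf u|^2\varrho_N^2+\varrho_N^4).
\end{equation}

\noindent
{\bf Step 2 (mean).} The function $\theta$ is $(\beta-k)$-H\"older on $A$, with norm at most $C$. Let $P$ be its piecewise Taylor polynomial on the coarser partition of $A$ into $(M/J)^d$ boxes, so that $\|\theta-P\|_A\leqslant C(J/M)^{\beta-k}$. On the unit cube, polynomials of degree less than $n$ satisfy $\|\nabla P\|_\infty\leqslant C\|P\|_{\mathbb L^2}$. Rescaling each coarse box gives $\|P-\Pi P\|_A\leqslant CJ^{-1}\|P\|_A$. Thus, with $C$ independent of $J$,
\[
\|\theta-\Pi\theta\|_A\leqslant CJ^{-1}\|\theta\|_A+C\varrho_N.
\]
The function $\widetilde\theta:=\Pi(\theta f)/\Pi f$ is the projection of $\theta$ on the span of the $\varphi_I$'s in $\mathbb L^2(A,f)$. Since $C^{-1}\leqslant f\leqslant C$ on $A$,
\[
\|\theta\|_A\leqslant\|\widetilde\theta\|_A+\|\theta-\widetilde\theta\|_A
\leqslant C\|\Pi(\theta f)\|_A+C\|\theta-\Pi\theta\|_A.
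\]
Fix $J$ large enough to absorb the term in $\|\theta\|_A$. As $\|\theta_h-\theta\|_\infty\leqslant C\varrho_N$, we obtain
\[
C^{-1}\|\theta\|_A-C\varrho_N\leqslant|\mathbf u|\leqslant C\|\theta\|_A+C\varrho_N.
\]

\noindent
{\bf Step 3 (the test).} Under the null hypothesis, $\E(\widehat S^2)\leqslant C\varrho_N^4$. So the test $\widehat S>C_1\varrho_N^2$ has level $\alpha/2$ for $C_1$ large. Under the alternative, $|\mathbf u|/\varrho_N$ is as large as we wish when $\overline C$ is large. By (\ref{varS}) and Chebyshev's inequality, $\widehat S>|\mathbf u|^2/2>C_1\varrho_N^2$ then holds with probability at least $1-\alpha/2$.

\subsubsection{Lower bound when all coordinates are observed}
Let $\mathbb P_0$ be the law of the data for $\mu=0$, which belongs to the null hypothesis. If $\overline{\mathbb P}$ is a mixture of alternatives, Pinsker's inequality bounds the testing risk from below by $1-({\rm KL}(\overline{\mathbb P},\mathbb P_0)/2)^{1/2}$.

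\medskip\noindent
{\bf Step 1 (the alternatives).} Choose a closed cube $A'\subset A\setminus\{0\}$, of side at most $1$, on which some $c_\nu$ with $|\nu|=k$ does not vanish. Divide it into $M^d$ cubes $I=z_I+[0,r]^d$, with $M:=\lceil N^{2/(4\beta+d_*)}\rceil$. Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $|\psi|\leqslant1$, and set $\psi_I:=\psi((\cdot-z_I)/r)$. For signs $\zeta=(\zeta_I)$, take $v=0$ and
\[
g_\zeta:=\eta\sum_I\zeta_I\psi_I,\qquad\eta:=\varepsilon r^\beta.
\]
These drifts belong to $\Theta$ when $\varepsilon$ is a small enough constant. Since the supports are disjoint, $\|\D g_\zeta\|_A$ does not depend on $\zeta$, and as $N\to\infty$,
\[
\frac{r^{2k}}{\eta^2}\|\D g_\zeta\|_A^2\longrightarrow
\int_{A'}\Big\|\sum_{|\nu|=k}c_\nu(z)\partial^\nu\psi\Big\|_{\mathbb L^2(\R^d)}^2dz.
\]
The limit is positive: by the Fourier transform, a nonzero operator with constant coefficients cannot annihilate $\psi$. So $\|\D g_\zeta\|_A\geqslant C^{-1}\varepsilon\varrho_N$ for $N$ large.

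\medskip\noindent
{\bf Step 2 (divergence of the mixture).} Draw $\zeta$ uniformly, let $\overline{\mathbb P}$ be the resulting law of the data, and let $\E$ refer to the joint law. Set
\[
S_I(t):=\eta\sum_{i=1}^N\int_0^t\psi_I(Z_s^i)dX_s^i
\quad\text{and}\quad
\Gamma_I(t):=\eta^2\sum_{i=1}^N\int_0^t\psi_I(Z_s^i)^2ds.
\]
By Girsanov's theorem, the likelihood ratio up to time $t$, given $\zeta$, is $\prod_I\exp(\zeta_IS_I(t)-\Gamma_I(t)/2)$. So the posterior mean of $\zeta_I$ at time $t$ is $\tanh S_I(t)$, and
\[
{\rm KL}(\overline{\mathbb P},\mathbb P_0)=\sum_I\E\big(\log\cosh S_I(T)-\Gamma_I(T)/2\big).
\]
We have $S_I=\mathcal M_I+\zeta_I\Gamma_I$, where $\mathcal M_I$ is a martingale with bracket $\Gamma_I$. By It\^o's formula, the $I$-th term equals
\[
\E\int_0^T\Big(\zeta_I\tanh S_I-\frac12\tanh^2S_I\Big)d\Gamma_I
=\frac12\E\int_0^T\tanh^2(S_I)\,d\Gamma_I.
\]
Moreover, $\tanh^2S_I\leqslant2\mathcal M_I^2+2\min\{1,\Gamma_I^2\}\leqslant2\mathcal M_I^2+2\Gamma_I$. By the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities,
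\[
{\rm KL}(\overline{\mathbb P},\mathbb P_0)\leqslant C\sum_I\E(\Gamma_I(T)^2).
\]

\noindent
{\bf Step 3 (occupation times).} Fix $\zeta$ and let $\ell_I:=\int_0^T\mathbf 1_I(Z_t)dt$. Since $0\notin A'$, (\ref{aronson}) gives $\mathbb P(Z_t\in I)\leqslant Cr^d$ for all $t\leqslant T$. With the Markov property,
\[
\E(\ell_I)\leqslant Cr^d
\quad\text{and}\quad
\E(\ell_I^2)\leqslant Cr^d\int_0^T\min\{1,r^du^{-d/2}\}du.
\]
The last integral is at most $Cr^2$ if $d\geqslant3$, and at most $Cr^2\log(e/r)$ if $d=2$. The copies are independent given $\zeta$, and there are at most $r^{-d}$ cubes. Therefore
\[
{\rm KL}(\overline{\mathbb P},\mathbb P_0)\leqslant C\varepsilon^4r^{4\beta}\big(N^2r^d+Nr^2(1+\mathbf 1_{d=2}\log(1/r))\big).
\]
Now $N\leqslant r^{-2\beta-d_*/2}$, with $d_*\leqslant d$ and $d_*\leqslant4\beta+4$, the last inequality being strict when $d=2$. So the divergence is at most $C\varepsilon^4$, and it suffices to take $\varepsilon$ small.

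\subsubsection{Lower bound when a coordinate is hidden}
Let $j\notin O$. Choose $\mathbf a\in\R^d$, supported on $O$, such that $\sigma_\D(z):=\sum_{|\nu|=k}c_\nu(z)\mathbf a^\nu$ does not vanish identically on $A$. With $r:=N^{-1/(4\beta+2)}$ and $\eta:=\varepsilon r^\beta$, take $v=0$ and
\[
g(z):=\eta\sin(\mathbf a\cdot z/r)\sin(z_j/r).
\]
This drift belongs to $\Theta$ for $\varepsilon$ small. By the Riemann--Lebesgue lemma, $r^{2k}\eta^{-2}\|\D g\|_A^2\to\|\sigma_\D\|_A^2/4>0$. So $\|\D g\|_A\geqslant C^{-1}\varepsilon\varrho_N$ for $N$ large.

Let a hat denote conditional expectation given the observed coordinates up to the current time. We use the filtering theorem of Fujisaki, Kallianpur and Kunita \cite{FKK72}. It states that $\widetilde W:=Z_O-\int\widehat\mu_Odt$ is a Brownian motion in the observed filtration. Moreover, if $d\phi=\chi\,dt+d\mathcal M$, with $\phi$ and $\chi$ bounded and $\mathcal M$ a martingale orthogonal to $W_O$, then
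\[
d\widehat\phi=\widehat\chi\,dt+(\widehat{\phi\mu_O}-\widehat\phi\,\widehat\mu_O)\cdot d\widetilde W.
\]
For $\phi_t=\sin(W_j(t)/r)$, this gives $\widehat\phi_0=0$ and
\[
d\widehat\phi_t=-\frac{\widehat\phi_t}{2r^2}dt+\eta\sin(\mathbf a\cdot Z_t/r)\big(\widehat{\phi_t^2}-\widehat\phi_t^{\,2}\big)d\widetilde W_0(t).
\]
The diffusion coefficient is bounded by $\eta$, so $\E(\widehat\phi_t^{\,2})\leqslant\eta^2\int_0^te^{-(t-s)/r^2}ds\leqslant\eta^2r^2$. In its own filtration, $Z_O$ has drift $\widehat\mu_O$, with $|\widehat\mu_O|\leqslant\eta|\widehat\phi|$. By Girsanov's theorem, the divergence of the law of the data from its law under $\mu=0$ is
\[
\frac N2\E\int_0^T|\widehat\mu_O|^2dt\leqslant\frac T2N\eta^4r^2=\frac T2\varepsilon^4.
\]
Pinsker's inequality concludes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Proposition \ref{component}}
Here $k=1$ and $\theta(z)=b'(y_1)$. Let $\|\cdot\|$ be the norm of $\mathbb L^2(A_2)$, and set $\|\varphi\|_N^2:=N^{-1}\sum_i\int\varphi(Y_{1,t}^i)^2\pi(dt)$. Piecewise Legendre polynomials give an orthonormal basis $(\varphi_j)$ of $\mathcal S_m$ with $\sum_j\varphi_j^2\leqslant Cm$. Let $\widehat\Psi$ be its Gram matrix for $\|\cdot\|_N$.

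By (\ref{aronson}), the $y_1$-marginal of $f$ lies between $C^{-1}$ and $C$ on $A_2$. So the eigenvalues of $\E(\widehat\Psi)$ are at least $C^{-1}$. The mean squared Frobenius norm of $\widehat\Psi-\E(\widehat\Psi)$ is at most $Cm^2/N\leqslant CN^{-1/3}$. Hence, with probability tending to one uniformly in $\mu$, $\|\cdot\|^2\leqslant C\|\cdot\|_N^2$ on $\mathcal S_m$. We work on this event.

Let $\overline\theta\in\mathcal S_m$ be the piecewise Taylor polynomial of $b'$, which is within $Cm^{1-\beta}$ of $b'$ on $A_2$. When $Y_{1,t}\in A_2$, Proposition \ref{replicates}.(1) gives
\[
\theta_t^+=\overline\theta(Y_{1,t})+e_t+\xi_t,
\qquad|e_t|\leqslant Cm^{1-\beta},\qquad\xi_t:=\theta_t^+-\theta_h(Z_t).
\]
Let $\mathbf E:=(N^{-1}\sum_i\int\varphi_j(Y_{1,t}^i)\xi_t^i\pi(dt))_j$. By Lemma \ref{decor} and Proposition \ref{replicates}.(3),
\[
\E(|\mathbf E|^2)\leqslant\frac{Cm}{Nh^2}\leqslant Cm^{2-2\beta}.
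\]
The normal equations, tested against $\varphi:=\widehat\theta_m-\overline\theta$, give $\|\varphi\|_N^2\leqslant Cm^{1-\beta}\|\varphi\|_N+|\mathbf E|\,\|\varphi\|$. So $\|\widehat\theta_m-b'\|\leqslant C(m^{1-\beta}+|\mathbf E|)$, and Markov's inequality concludes.\qed

\subsection{Proof of Proposition \ref{adaptive}}
By Chebyshev's inequality, each group average is within $(8B\,{\rm var}(Q_h)/N)^{1/2}$ of $\E(Q_h)$ with probability at least $3/4$. By Hoeffding's inequality, the same holds for $\widetilde Q_h$ with probability at least $1-e^{-B/8}$. Take $\kappa_0:=2\cc_0$. By (\ref{bias}), (\ref{variance}) and a union bound, with probability at least $1-\alpha$,
\[
|\widetilde\rho_h-\rho|\leqslant7\delta_h+{\rm pen}(h)\quad\text{for all }h\in\mathcal B_N.
\]
Since $\delta_h$ increases and ${\rm pen}(h)$ decreases with $h$, on this event ${\rm crit}(h)\leqslant14\delta_h+2{\rm pen}(h)$. By the definition of the criterion,
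\[
|\widetilde\rho_{\widehat h}-\widetilde\rho_h|\leqslant{\rm crit}(\widehat h)+{\rm crit}(h)\leqslant2\,{\rm crit}(h).
\]
So $|\widetilde\rho_{\widehat h}-\rho|\leqslant35\delta_h+5{\rm pen}(h)$ for all $h\in\mathcal B_N$. It remains to take the largest $h\in\mathcal B_N$ not exceeding $h^\star:=(B/N)^{1/(4\beta+2)}$, which exists and is at least $h_0h^\star/2$.\qed

\end{document}
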